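\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}\newcommand{\Tr}{{\rm Tr}\,}

\title{Two-quark contributions to the lifetimes of charmed hadrons\\
to all orders in the HQE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-quark part of the Heavy Quark Expansion (HQE) for non-leptonic decays into three massless quarks, at leading order in QCD and to all orders in the inverse heavy-quark mass $1/m$. So far it was known through $1/m^4$. We show that the series splits exactly into one local operator of dimension eight and a logarithmic part, and that the latter vanishes in every self-dual or anti-self-dual gluon field. We then obtain in closed form the coefficients of all operators with one field strength and, up to the gluon equation of motion, of all operators with two, whatever their dimension.
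\end{abstract}

\section{Introduction}
The lifetime of a hadron containing a heavy quark $Q$ of mass $m\gg\Lambda_{\rm QCD}$ is described by the Heavy Quark Expansion (HQE) \cite{SV}, a double series in $\alpha_s$ and $\Lambda_{\rm QCD}/m$. For charm the second parameter is not small, so it matters how the power series continues beyond its first terms.

The status of the HQE was reviewed in \cite{Piscopo}, where the dimension-seven two-quark term $\Gamma_7^{(0)}$ was listed among the missing corrections. It has since been computed for all non-leptonic channels \cite{Mohamed,LLM}, see table~\ref{tab:status}. There has also been progress on the four-quark terms \cite{MNRS,Liu}, and semileptonic widths are known at order $1/m^5$ \cite{MTU,MMV}. To our knowledge, no non-leptonic coefficient beyond dimension seven has been published.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.3}
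\begin{tabular}{|c|l|}\hline
$\Gamma_3^{(2)}$ & Egner, Fael, Sch\"onwald, Steinhauser \cite{EFSS}\\\hline
$\Gamma_5^{(1)}$ & Mannel, Moreno, Pivovarov \cite{MMP5}\\\hline
$\Gamma_6^{(0)}$ & Lenz, Piscopo, Rusov \cite{LPR}; Mannel, Moreno, Pivovarov \cite{MMP6}\\\hline
$\Gamma_7^{(0)}$ & Mohamed \cite{Mohamed}; Lang, Lenz, Mohamed \cite{LLM}, and ref.~[29] therein\\\hline
$\Gamma_d^{(0)}$, all $d$ & this work (massless quarks, accuracy defined in section~\ref{sec:all})\\\hline
\end{tabular}
\caption{Two-quark contributions to non-leptonic widths. $\Gamma_d^{(n)}$ is the term of order $\alpha_s^n$ at dimension $d$.}
\label{tab:status}
\end{table}

Here we treat all orders in $1/m$ at once, for decays into three massless quarks such as $c\to s\bar du$. Section~\ref{sec:exact} derives an exact splitting of the series and a helicity selection rule. Section~\ref{sec:all} evaluates both parts, with the final result in eq.~\eqref{eq:result}.

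Several ingredients are known. The coordinate-space method for lifetimes goes back to \cite{BS}, and the light-cone expansion of the propagator to \cite{BB}. That self-dual fields produce no logarithms is familiar from instanton propagators \cite{BCCL} and current correlators \cite{DS}. The relation between short-distance singularities and power corrections in heavy-quark decay, including instanton backgrounds, was discussed in \cite{CDSU}. A polynomial weight removes high-dimension operators in a similar way in $\tau$ decay \cite{BNP}. What is new is the all-order result for the non-leptonic width.

\section{The HQE for massless final states}\label{sec:exact}
For three distinct light flavours the effective Hamiltonian is
\begin{equation}
{\cal H}_{\rm eff}=\frac{4G_F}{\sqrt2}V_{\rm CKM}\Big[C_1(\bar q_1^i\gamma^\mu P_LQ^i)(\bar q_3^j\gamma_\mu P_Lq_2^j)+C_2(\bar q_1^i\gamma^\mu P_LQ^j)(\bar q_3^j\gamma_\mu P_Lq_2^i)\Big]+{\rm h.c.}
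\end{equation}
We set $m=1$ and $\Gamma_0=G_F^2m^5|V_{\rm CKM}|^2/(192\pi^3)$. With $\gamma^{\mu\nu\dots}$ the antisymmetrised products, we define
\begin{equation}
P_\mu=iD_\mu,\quad F_{\mu\nu}=[P_\mu,P_\nu],\quad \nabla_\mu X=[P_\mu,X],\quad J_\nu=\nabla^\mu F_{\mu\nu},\quad E=\tfrac12\gamma^{\mu\nu}F_{\mu\nu}.
\end{equation}
Then $\sla P^2=P^2+E$ and $\sla PQ=Q$. For a two-form $X$ we write $\sla X=\frac12\gamma^{\alpha\beta}X_{\alpha\beta}$, and define its dual by
$P_L\frac12\gamma^{\mu\alpha\beta}y_\mu X_{\alpha\beta}=P_L\gamma^\beta y^\mu\tilde X_{\mu\beta}$.
With $F^\pm=(F\pm\tilde F)/2$, the matrix $EP_R$ contains only $F^+$, and $EP_L$ only $F^-$.

Let $x$ be the separation of the two weak vertices and $z=-ix$. In the gauge $z\cdot A=0$ we have $P=\partial_z+A$. In forward matrix elements $\bar Q(z)=\bar Qe^{-z\cdot P}$. We write the left-handed propagator from $0$ to $z$ as $P_L\gamma^\mu S_\mu$, normalised to $S_\mu=z_\mu/z^4$ for $A=0$, and the one from $z$ to $0$ as $-P_L\gamma^\mu\hat S_\mu$. Transposing the Dirac equation shows that $\hat S$ follows from $S$ by sending $F\to-F$, reversing the colour order, and changing the sign of the duality operation.

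The Fierz identity contracts the lines of $q_1$ and $q_3$ with each other, and that of $q_2$ with the heavy-quark current. The optical theorem then gives
\begin{equation}\label{eq:master}
\frac{\Gamma}{\Gamma_0}={\cal I}\Big\langle\bar Qe^{-z\cdot P}\gamma_\mu(1-\gamma_5)\Big[(C_1^2+C_2^2)\,S^\nu\,\Tr(S_\nu\hat S^\mu)+2C_1C_2\,S^\nu\hat S^\mu S_\nu\Big]Q\Big\rangle .
\end{equation}
Here $\langle\dots\rangle$ is the spin-averaged forward matrix element divided by $2m_H$, the trace is over colour, and ${\cal I}$ is the imaginary part of the integral over $z$, normalised by the free decay. As usual, the HQE is understood as a formal series.

\subsection{The light-quark propagator}
The inverse of $\sla P^2$ has the Hadamard form $\Delta=1/z^2+LV+\text{regular}$, where
\begin{equation}\label{eq:had}
L=\log\frac{z^2\mu^2e^{2\gamma_E}}4,\qquad V=\sum_{n\ge1}a_nv_n,\qquad v_n=\frac{(-1)^n(z^2)^{n-1}}{4^n(n-1)!}.
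\end{equation}
The coefficients obey $(n+z\cdot\partial)a_n=(P^2+E)a_{n-1}$ with $a_0=1$.

Let $f_\beta(u)=z^\alpha F_{\alpha\beta}(uz)$ and $\bar u=1-u$. Single integrals run over $0<u<1$, and $\int_{u>w}$ runs over $0<w<u<1$. From $A_\beta=\int du\,uf_\beta(u)$ one finds
$\partial\cdot A+A^2=-\int du\,u^2z\cdot J(uz)+2\int_{u>w}uw\,f(u)\cdot f(w)$.
Hence $a_1=\int du\,E(uz)+a$, with
\begin{equation}\label{eq:a}
a=-\int du\,u\bar u\,z\cdot J(uz)+2\int_{u>w}\bar uw\,f(u)\cdot f(w).
\end{equation}
The propagator is $-\frac12\sla P\Delta$, so that
\begin{gather}
S_\beta=\frac{z_\beta}{z^4}+\frac{\cA_\beta}{z^2}+L\,\cB_\beta+\text{regular},\label{eq:S}\\
\cA_\beta=\frac14\int du\,\big[(1-2u)f_\beta+\tilde f_\beta\big](u)+\frac{z_\beta}4\,a,\qquad P_L\gamma^\beta\cB_\beta=-\frac12P_L\sla PV.\label{eq:AB}
\end{gather}
The Taylor coefficients of the regular remainder define the renormalised light-quark bilinears, and hence the four-quark operators, at the scale $\mu$. This fixes our scheme. The two-quark part $\Gamma^{2q}$ is eq.~\eqref{eq:master} with the three displayed terms of eq.~\eqref{eq:S} on each line.

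\subsection{Splitting of the series}
The Euclidean Fourier transform of $(z^2)^{-\lambda}$ is $\pi^24^{2-\lambda}(k^2)^{\lambda-2}\,\Gamma(2-\lambda)/\Gamma(\lambda)$. Continuing to $k^2=-\xi-i0$, with $\xi=p^2$, and taking the imaginary part gives
\begin{equation}\label{eq:psi}
{\cal I}\,\frac{e^{-z\cdot p}}{(z^2)^\lambda}=\psi_\lambda(\xi)=-\frac{1536\,(\xi/4)^{\lambda-2}}{\Gamma(\lambda)\Gamma(\lambda-1)},\qquad z^\alpha\to-\frac{\partial}{\partial p_\alpha}.
\end{equation}
The constant is fixed by $z^\mu/z^{10}\to p^\mu\xi^2$. A factor $L$ is produced by $\log(\mu^2e^{2\gamma_E}/4)-\partial_\lambda$. With $\ell=\log(\mu^2/\xi)$, this gives
\begin{equation}\label{eq:psiL}
\psi^L_4=-8\xi^2\big(\ell+\tfrac{10}3\big),\quad \psi^L_3=-192\,\xi\big(\ell+\tfrac52\big),\quad \psi^L_2=-1536(\ell+1),\quad \psi^L_1=\frac{6144}\xi,
\end{equation}
and $\psi^L_\lambda=0$ for integer $\lambda\le0$.

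We now write
\begin{equation}\label{eq:split}
\Gamma^{2q}/\Gamma_0=\cP+\cL,
\end{equation}
where the pole part $\cP$ collects the terms without $\cB$ or $\hat\cB$, and the logarithmic part $\cL$ the rest. Two statements hold to all orders in $1/m$ and in the gluon field.

\paragraph{(A)} \emph{$\cP$ is the matrix element of one local full-QCD operator of dimension eight.}

For integer $\lambda\ge2$, $\psi_\lambda$ is a homogeneous polynomial in $p$ of degree $2\lambda-4$, and it vanishes for $\lambda\le1$. We may therefore expand $e^{-z\cdot P}$ about $P=0$, and only terms of degree $-4$ in $z$ survive. Three propagators have dimension nine, so the operator between $\bar Q$ and $Q$ has dimension five. Explicitly,
\begin{equation}\label{eq:pair}
\frac{z^{\alpha_1}\cdots z^{\alpha_4}}{z^8}\to-64\sum_{\rm pairings}g\,g,\qquad
\frac{z^{\alpha_1}\cdots z^{\alpha_6}}{z^{10}}\to-8\sum_{\rm pairings}g\,g\,g .
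\end{equation}

\paragraph{(B)} \emph{$\cL$ vanishes if $F^+=0$ or $F^-=0$.}

If $F^+=0$, the propagator is $P_L\sla P(P^2)^{-1}$. If $F^-=0$, it is $(P^2)^{-1}P_L\sla P$, because $\sla P$ commutes with $\sla P^2$. In both cases it is enough to show that $V=0$ for the scalar operator $P^2$, at every base point.

The Bianchi identity gives $J=0$. For null $z=\lambda\tilde\lambda$, all the vectors $f_\beta(u)$ share one spinor factor, $\lambda$ or $\tilde\lambda$, so $f(u)\cdot f(w)=0$. By eq.~\eqref{eq:a}, $V=-a/4$ then vanishes on the light cone, and $V$ is divisible by $z^2$. Moreover $P^2V=0$, since $P^2\Delta$ contains no logarithm. If $V=(z^2)^kW$ with $k\ge1$, this equation reads
\begin{equation}
4k\,(k+1+z\cdot\partial)W+z^2P^2W=0,
\end{equation}
so $W$ is again divisible by $z^2$. By induction $V=0$ as a power series. Hence $\cB=0$, and the same argument gives $\hat\cB=0$.

Thus in a field of one duality the whole two-quark series ends at dimension eight.

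\section{The HQE to all orders}\label{sec:all}
From now on $\simeq$ denotes equality up to two classes of operators:
\begin{itemize}
\item those with three or more field strengths, which start at dimension nine;
\item those with two field strengths of which one appears as $J$, which start at dimension eight. By the gluon equation of motion these are four-quark operators with an explicit factor $\alpha_s$.
\end{itemize}
No expansion in the number of derivatives is made. The result is
\begin{align}
\frac{\Gamma^{2q}}{\Gamma_0}\simeq{}&(C_1^2+C_2^2)\Big[N_c\big(\cP_0+\cP_q+\cL_q\big)+\Tr\Big(4F^2+\tfrac{16}3\cT+\cL_q^{(2)}+\cL_{\bar q}^{(2)}\Big)\Big]\nonumber\\
&+2C_1C_2\Big[\cP_0+2\cP_q+\cP_{\bar q}+\cP_{qq}+2\cL_q+\cL_{\bar q}\Big].\label{eq:result}
\end{align}
The subscript shows which lines carry the gluon field. The $\cP_i$ are given in table~\ref{tab:P}, and $\cL_i=\cL_i^{(1)}+\cL_i^{(2)}$ in eqs.~\eqref{eq:L1q}, \eqref{eq:L1qb}, \eqref{eq:L2q} and \eqref{eq:L2qb}. The trace acts on the colour of the two fields. The combination $\cP_0+\cP_q+\cL_q$ is also the normalised two-quark part of the semileptonic width.

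Each operator $O$ stands for $\langle\bar QOQ\rangle$. The matrix $\gamma^\beta$ from the heavy-quark current carries an implicit factor $1-\gamma_5$, of which parity selects one term.

\subsection{The pole part}
We write $F^2=F^{\mu\nu}F_{\mu\nu}$ and $K_{\alpha\beta}=\nabla_\alpha J_\beta-\nabla_\beta J_\alpha$, and define
\begin{gather}
T_{\alpha\beta}=\{F^{+\mu}{}_\alpha,F^-_{\mu\beta}\},\qquad U_{\alpha\beta}=[F^{+\mu}{}_\alpha,F^-_{\mu\beta}],\qquad C_{\alpha\beta}=[F^\mu{}_\alpha,F_{\mu\beta}],\nonumber\\
\cT=\tfrac12\gamma^\beta\{P^\alpha,T_{\alpha\beta}\},\qquad \cU=-\tfrac12\gamma^\beta\gamma_5\{P^\alpha,U_{\alpha\beta}\},\\
\cD=\nabla^2\sla J,\qquad \Phi=-\tfrac12\gamma_5\,F\cdot\tilde F,\qquad \cX=\gamma^\beta[F^{\mu\nu},\nabla_\beta F_{\mu\nu}].\nonumber
\end{gather}
The tensors $T$ and $U$ are symmetric and traceless. The operators $\cD$, $\Phi$ and $\cX$ first contribute at order $1/m^5$.

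\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}\hline
&$1$&$E$&$\sla J$&$\sla K$&$\cD$&$F^2$&$\sla C$&$\Phi$&$\cT$&$\cU$&$\cX$\\\hline\hline
$\cP_0$&$1$&$-2$&$-1$&$\frac13$&$\frac1{30}$&$-1$&$-\frac23$&$\frac23$&$0$&$\frac23$&$-\frac1{15}$\\\hline
$\cP_q$&$0$&$0$&$4$&$-\frac43$&$-\frac4{15}$&$2$&$0$&$0$&$\frac83$&$0$&$\frac15$\\\hline
$\cP_{\bar q}$&$0$&$-8$&$-\frac43$&$\frac83$&$-\frac4{15}$&$0$&$-\frac83$&$\frac{20}3$&$\frac{32}3$&$\frac{16}3$&$-\frac7{15}$\\\hline
$\cP_{qq}$&$0$&$0$&$0$&$0$&$0$&$6$&$0$&$4$&$-8$&$0$&$0$\\\hline
\end{tabular}
\caption{Coefficients of the pole part. They receive no further corrections in $1/m$.}
\label{tab:P}
\end{table}

The reduction uses the following algebraic identities, where $\Theta_{\alpha\beta}=T_{\alpha\beta}+\frac14g_{\alpha\beta}F^2$:
\begin{gather}
\sigma(X)\equiv P^\alpha XP_\alpha=\tfrac12\{P^2,X\}-\tfrac12\nabla^2X,\qquad \nabla^2F=K+2C,\nonumber\\
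F^\mu{}_\alpha F_{\mu\beta}=\Theta_{\alpha\beta}+\tfrac12C_{\alpha\beta},\qquad
F^\mu{}_\alpha\tilde F_{\mu\beta}=\tfrac14g_{\alpha\beta}F\cdot\tilde F+\tfrac12\tilde C_{\alpha\beta}-U_{\alpha\beta},\label{eq:id1}\\
\tfrac12\gamma^\beta\{P^\alpha,\tilde X_{\alpha\beta}\}=-\tfrac12\{\sla P,\sla X\}+\tfrac12\gamma^\beta\nabla^\alpha X_{\alpha\beta},\qquad
E^2=-\tfrac12F^2-\sla C+\Phi.\nonumber
\end{gather}
The Bianchi identity gives $F^{\mu\alpha}\nabla_\alpha F_{\mu\beta}=\frac12F^{\mu\alpha}\nabla_\beta F_{\mu\alpha}$. Up to $J$, this also holds with duals and in either colour order. Together with $\sla PQ=Q$ it yields
\begin{gather}
Y\equiv2P\cdot J=2\sla J-\sla K,\qquad \gamma^\beta\nabla_\beta F^2=0,\qquad \gamma^\beta\nabla_\beta(F\cdot\tilde F)=4\Phi,\nonumber\\
F^{\mu\nu}\sla PF_{\mu\nu}=F^2+\tfrac12\cX,\qquad \gamma^\beta\nabla^\alpha C_{\alpha\beta}\simeq\tfrac12\cX,\qquad E\sla PE\simeq2\cT+2\cU.\label{eq:id2}
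\end{gather}
In the last relation chirality allows only the products $F^+F^-$ and $F^-F^+$.

\paragraph{No dressed line.}
By eq.~\eqref{eq:pair}, $\cP_0$ is the average of the 15 orderings of $\sla PP^2P^2$. Removing crossed contractions with $[P_\alpha,P_\beta]=F_{\alpha\beta}$ gives
\begin{align}
15\cP_0={}&\{\sla P,P^4\}+P^2\sla PP^2+\{\sigma(\sla P),P^2\}+\{\sla P,2\sigma(P^2)+\tfrac12F^2\}+2\sigma(\{\sla P,P^2\})\nonumber\\
&+2\sigma(\sigma(\sla P))+\tfrac32F^{\mu\nu}\sla PF_{\mu\nu}+\gamma^\beta\{P^\alpha,\Theta_{\alpha\beta}\}-\tfrac12\gamma^\beta\nabla^\alpha C_{\alpha\beta}.
\end{align}
We insert $\nabla^2\sla P=\sla J$, $\nabla^2P^2=Y+2F^2$ and
\begin{equation}
\nabla^2\{\sla P,P^2\}\simeq\{\sla J,P^2\}+\{\sla P,Y+2F^2\}+8\cT+2F^2+\cX .
\end{equation}
This leaves
\begin{equation}
15\cP_0\simeq5\{\sla P,P^4\}+5P^2\sla PP^2-5\sla J-5Y+\tfrac12\cD-10F^2-10\cT-\cX .
\end{equation}
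Finally $\{\sla P,P^4\}=2(1-E)^2$ and $P^2\sla PP^2=1-2E+E\sla PE$, which gives the first row of table~\ref{tab:P}.

\paragraph{One quark line.}
The integrand is $\sla z\,a/(4z^8)$. Consider first the term linear in $J$, with momentum $k=p'-p_{\rm in}$, where $p_{\rm in}$ and $p'$ are the on-shell momenta of $Q$ and $\bar Q$. It is evaluated at $p=p'-uk$, so $\xi=1-u\bar uk^2$, and eq.~\eqref{eq:psi} gives
\begin{equation}
8\int du\,u\bar u\,(\xi\sla J+Y)=4\sla J-\tfrac43\sla K-\tfrac4{15}\cD .
\end{equation}
Let now $f$ be taken at the origin, with a prime denoting $z\cdot\nabla$, and let $Z=z\cdot P$. The bilinear term of $a$ is $\frac1{12}[f\cdot f+\frac12(f\cdot f)']-\frac1{120}[f,f']$. After multiplication by $e^{-Z}$, its part of degree three is $-\frac1{24}\{Z,f\cdot f\}-\frac1{120}[f,f']$. The sums over pairings are
\begin{equation}\label{eq:ff}
\sla z\{Z,f\cdot f\}\to3F^2+4\cT,\qquad \sla z\,[f,f']\to\tfrac32\cX .
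\end{equation}
They give $2F^2+\frac83\cT+\frac15\cX$ and complete the second row.

\paragraph{The antiquark line.}
The integrand is $\gamma^\beta\hat\cA_\beta/z^8$, with
$\hat\cA_\beta=\frac14\int du\,[\tilde f-(1-2u)f]_\beta+\frac14z_\beta\hat a$.
The term $\hat a$ gives $\cP_q$ with the signs of $\sla J$, $\sla K$, $\cD$ and $\cX$ reversed.

For the other two terms we use $e^{-Z}F(uz)=e^{-\bar uZ}Fe^{-uZ}$. For $X=F$ or $\tilde F$, let $\Sigma_j$ be the sum over pairings of $Z^j(z^\alpha X_{\alpha\beta}\gamma^\beta)Z^{3-j}$. Integrating over $u$, the two terms are
\begin{equation}
\tfrac23\big(\Sigma_3+\Sigma_2+\Sigma_1+\Sigma_0\big)_{X=\tilde F},\qquad
-\tfrac2{15}\big(3\Sigma_3+\Sigma_2-\Sigma_1-3\Sigma_0\big)_{X=F}.
\end{equation}
Define $\omega_L=\gamma^\beta P^\alpha X_{\alpha\beta}$, $\omega_R=\gamma^\beta X_{\alpha\beta}P^\alpha$, $h_\rho=\gamma^\beta F^\alpha{}_\rho X_{\alpha\beta}$ and $h'_\rho=\gamma^\beta X_{\alpha\beta}F^\alpha{}_\rho$. Then
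\begin{align}
\Sigma_3&\simeq3P^2\omega_L+3P\cdot h,&\Sigma_2&\simeq P^2\omega_R+2\sigma(\omega_L)+h\cdot P,\nonumber\\
\Sigma_0&\simeq3\omega_RP^2-3h'\cdot P,&\Sigma_1&\simeq\omega_LP^2+2\sigma(\omega_R)-P\cdot h'.
\end{align}

For $X=\tilde F$ we have $\omega_L=\omega_R=\Omega=-\frac12\{\sla P,E\}+\frac12\sla J$. The bracket becomes
$6\{P^2,\Omega\}-2\nabla^2\Omega+2\Phi-4\sla C+\cX-8\cU$, where
\begin{equation}
\{P^2,\Omega\}\simeq-2E+\sla J+E^2+E\sla PE,\qquad
\nabla^2\Omega\simeq-\sla K+\tfrac12\cD-2\sla C+\tfrac12\cX-2\Phi .
\end{equation}
This term contributes
$-8E+4\sla J+\frac43\sla K-\frac23\cD-2F^2-4\sla C+8\Phi+8\cT+\frac83\cU$.

For $X=F$ we have $\omega_{L,R}=\frac12[\sla P,E]\pm\frac12\sla J$. The bracket becomes
\begin{equation}
10(E^2-E\sla PE)+10\sla J-\cD+20\cT+5F^2+2\cX .
\end{equation}
This term contributes $-\frac43\sla J+\frac2{15}\cD+\frac43\sla C-\frac43\Phi+\frac83\cU-\frac4{15}\cX$. The three contributions add up to the third row.

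\paragraph{Two lines.}
For the two quark lines the integrand is $\sla z\,\cA\cdot\cA/z^8$. The part of degree three of $e^{-Z}\cA\cdot\cA$ is $-\frac1{32}\{Z,\tilde f\cdot\tilde f\}-\frac1{96}\{\tilde f,f'\}$. Since $\tilde f\cdot\tilde f=\frac12z^2F^2-f\cdot f$, the pairings of the two terms are $3F^2-4\cT$ and $6\Phi$. This gives the last row.

A quark line and the antiquark line interfere only through $z\cdot\cA=z^2a/4$, which starts with $J$, so this term is dropped. Three dressed lines need at least dimension nine and do not enter $\cP$. On a traced line only the term $f\cdot f$ survives. It gives $\Tr(2F^2+\frac83\cT)$ for each of the two traced lines, as written in eq.~\eqref{eq:result}.

\subsection{The logarithmic part}
The expansion of $\cB$ starts with $J$ or with two field strengths. To our accuracy, the other two lines are therefore free. The integrands are $L\,\sla z\,z\cdot\cB/z^8$ for a quark line and $L\,\gamma^\beta\hat\cB_\beta/z^6$ for the antiquark line.

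We introduce $\cV_j(M)=\sum_{n\ge0}v_{j+n}M^n/n!$, with $v_n=0$ for $n\le0$. For $j\ge0$ this is the coefficient of $L$ in the Fourier transform of $j!/(-l^2-M)^{j+1}$, normalised so that $-1/l^2\to1/z^2$. It satisfies
\begin{equation}\label{eq:V}
\partial_M\cV_j=\cV_{j+1},\quad \partial_\mu\cV_j=-\tfrac12z_\mu\cV_{j-1},\quad
z^2\cV_{-1}=4(\cV_0-M\cV_1),\quad \partial^2\cV_2=-M\cV_2-2\cV_1 .
\end{equation}
Because $\psi^L_\lambda=0$ for $\lambda\le0$, the transforms of $L\cV_0/z^8$ and $L\cV_0/z^6$ are finite sums:
\begin{align}
G(\xi,M)&=2M\xi^2\big(\ell+\tfrac{10}3\big)-6M^2\xi\big(\ell+\tfrac52\big)+2M^3(\ell+1)+\frac{M^4}{6\xi},\label{eq:G}\\
H(\xi,M)&=48M\xi\big(\ell+\tfrac52\big)-48M^2(\ell+1)-\frac{8M^3}\xi .\label{eq:H}
\end{align}
We also need $H_{-1}=\int_0^MH\,dM'$. Below, $\xi$ and $M$ are independent variables until all derivatives have been taken.

\paragraph{One field strength.}
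Take $F\propto e^{k\cdot z}$, with $t=k^2$ and $M=u\bar ut$. At linear order the recursion for $a_n$ is solved by
\begin{equation}
V=\int du\,e^{uk\cdot z}\Big[E\,\cV_1-\frac{z\cdot J}t\,\cV_0\Big],
\end{equation}
as one checks by writing $z\cdot\partial\,e^{uk\cdot z}=u\partial_ue^{uk\cdot z}$ and integrating by parts. Apply $-\frac12\sla\partial$, use $\sla kE=\sla J$ and $tF=K$, and integrate by parts once more. This gives
\begin{equation}\label{eq:B1}
\cB_\beta=\int du\,e^{uk\cdot z}\Big[-u\bar uJ_\beta\cV_1+\tfrac14\big((1-2u)f+\tilde f\big)_\beta\cV_0-\frac{z_\beta\,z\cdot J}{4t}\cV_{-1}\Big].
\end{equation}
By eq.~\eqref{eq:V}, $z\cdot\cB=-\int du\,e^{uk\cdot z}z\cdot J\,\cV_0/t$.

We now apply eq.~\eqref{eq:psi} at $p=p'-uk$. On shell, $\gamma^\beta p^\alpha\tilde F_{\alpha\beta}=-E+\frac12\sla J$ and $\gamma^\beta p^\alpha F_{\alpha\beta}=\frac12(1-2u)\sla J$. We obtain
\begin{align}
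\cL_q^{(1)}&=-\frac2t\int du\,\big(\sla J\partial_\xi+Y\partial_\xi^2\big)G,\label{eq:L1q}\\
\cL_{\bar q}^{(1)}&=\int du\Big[u\bar u\,\sla J(\partial_M-\partial_\xi)H+\frac{\sla K\,\partial_\xi H+(\sla J\partial_\xi+Y\partial_\xi^2)H_{-1}}{2t}\Big],\label{eq:L1qb}
\end{align}
at $\xi=1-M$. These are power series in $t$, which stands for $\nabla^2$ acting on the field. Every term contains $J$.

\paragraph{Two field strengths.}
The remaining terms are determined by fields with $J=0$, that is, by two on-shell plane waves. Let $k_1$ and $k_2$ be their momenta in colour order, and $s=2k_1\cdot k_2$. Two waves of equal helicity extend at second order to a field of one duality, so by (B) they do not contribute.

For opposite helicities, call the momenta $k_+$ and $k_-$. Choosing each momentum as the reference vector of the other wave makes both polarisations proportional to one null vector $n$, with $n\cdot k_{1,2}=0$. The sum of the two waves then solves $J=0$ exactly. Suppressing amplitudes and colour matrices,
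\begin{equation}
\tau_{\alpha\beta}\equiv F_1^\mu{}_\alpha F_{2\mu\beta}=\tfrac12s\,n_\alpha n_\beta .
\end{equation}

Let the three propagators carry momenta $l_1=l_3+k_1+k_2$, $l_2=l_3+k_2$ and $l_3$. The numerator is
$\sla l_1\sla n\sla l_2\sla n\sla l_3=2\,n\cdot l_3\;\sla l_1\sla n\sla l_3$.
Since $P_L\sla k_+\sla n=0$ and $\sla n\sla k_-P_R=0$, both $l_1$ and $l_3$ may be replaced by $l_1-k_+$. We combine the denominators with Feynman parameters $\bar u$, $u-w$ and $w$, and set
\begin{equation}
\kappa=uk_1+wk_2,\qquad r=\kappa-k_+,\qquad M=\bar uws,\qquad b=-r^2/s .
\end{equation}
Thus $b=\bar uw$ for the colour order $F^+F^-$, and $b=u\bar w$ for $F^-F^+$. The coefficient of the logarithm is
\begin{equation}
P_L\gamma^\beta\cB_\beta=-P_L\int_{u>w}e^{\kappa\cdot z}\,(n\cdot\partial)\,(\sla\partial+\sla r)\,\sla n\,(\sla\partial+\sla r)\,\cV_2(M).
\end{equation}
Write $\tau_{z\beta}=z^\alpha\tau_{\alpha\beta}$, and similarly for other contractions. Using eq.~\eqref{eq:V},
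\begin{align}
\cB_\beta&=\int_{u>w}e^{\kappa\cdot z}\Big[(b+\bar uw)\tau_{z\beta}\cV_1+\frac{r\cdot z\,\tau_{z\beta}-r_\beta\tau_{zz}}s\cV_0+\frac{z_\beta\tau_{zz}}{2s}\cV_{-1}\Big],\label{eq:B2}\\
z\cdot\cB&=\int_{u>w}e^{\kappa\cdot z}\,\tau_{zz}\Big[(b-\bar uw)\cV_1+\frac2s\cV_0\Big].
\end{align}
For $\hat\cB$ the same formula holds with $\kappa=uk_2+wk_1$ and $r=\kappa-k_-$, and with the same values of $b$.

Finally we apply eq.~\eqref{eq:psi} at $p=p'-\kappa$, using that $\tau$ is traceless and transverse to $k_{1,2}$:
\begin{align}
\cL_q^{(2)}&=-8\int_{u>w}\big(\tau_{p\gamma}\partial_\xi^2+\tau_{pp}\sla p\,\partial_\xi^3\big)\Big[(b-\bar uw)\partial_MG+\frac2sG\Big],\label{eq:L2q}\\
\cL_{\bar q}^{(2)}&=\int_{u>w}\Big[-2(b+\bar uw)\tau_{p\gamma}\partial_\xi\partial_MH+\frac4s\big(r\cdot p\,\tau_{p\gamma}-\sla r\tau_{pp}\big)\partial_\xi^2H\nonumber\\
&\hspace{4.5em}-\frac4s\big(\tau_{p\gamma}\partial_\xi^2+\tau_{pp}\sla p\,\partial_\xi^3\big)H_{-1}\Big].\label{eq:L2qb}
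\end{align}
Here $\tau_{p\gamma}=p^\alpha\gamma^\beta\tau_{\alpha\beta}$, the two helicity orders are summed, and
\begin{equation}
\xi=1+(u-w)\nu-\bar uws ,
\end{equation}
with $\nu=-2p'\cdot k_1$ for the quark line and $\nu=-2p'\cdot k_2$ for the antiquark line.

The local operators follow by Taylor expansion, reading $k_i$ as $\nabla$ on the $i$-th field and $p'$ as $P$. Their ordering affects only three-field terms. Each coefficient is the integral of a polynomial over a triangle. This completes the derivation of eq.~\eqref{eq:result}.

\subsection{Comparison with known results}
Through dimension seven, with $\ell=\log(\mu^2/m^2)$, the expansion gives
\begin{align}
\cL_q&=-\big(4\ell+\tfrac{26}3\big)\sla J+\tfrac43\big(\ell+\tfrac{11}6\big)(\sla K+2\cU)-\tfrac{16}3\big(\ell+\tfrac56\big)\cT,\nonumber\\
\cL_{\bar q}&=8\big(\ell+\tfrac52\big)\sla J+4\big(\ell+\tfrac32\big)(\sla K+2\cU-4\cT).
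\end{align}
At this order the parameters of \cite{MV} are related to ours by $1=\mu_3$, $E=\mu_G^2$, $F^2=r_G^4$, $\sla C=s_B^4$ and
\begin{equation}
\cT=r_E^4-\tfrac14r_G^4,\quad \cU=s_E^4-\tfrac12s_B^4,\quad \sla K=\tfrac12s_{qB}^4-2s_B^4,\quad \sla J=-2\tilde\rho_D^3-r_G^4+\tfrac12\sla K .
\end{equation}
Our scheme then coincides with a light-quark mass regulator at $\mu=m_q$, since the two subtractions differ by terms starting with $\sla Pa_2$, at dimension eight.

\paragraph{Semileptonic width.} We find
\begin{align}
\cP_0+\cP_q+\cL_q={}&\mu_3-2\mu_G^2+\big(\tfrac{34}3+8\ell\big)\tilde\rho_D^3+\big(\tfrac{64}9+\tfrac{16}3\ell\big)r_G^4-\big(\tfrac{16}9+\tfrac{16}3\ell\big)r_E^4\nonumber\\
&-\tfrac23s_B^4+\big(\tfrac{50}9+\tfrac83\ell\big)s_E^4-\big(\tfrac{25}{36}+\tfrac13\ell\big)s_{qB}^4+\dots,
\end{align}
which is the small-mass limit of the result of \cite{MV,FMV}.

\paragraph{Darwin term.}
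The coefficient of $2C_1C_2$ is $\mu_3-10\mu_G^2-\frac{50}3\tilde\rho_D^3+\dots$. In naive dimensional regularisation the eye contraction of the $(V-A)\otimes(V-A)$ operator has $\ell-1$ in place of $\ell$, while that of the scalar operator is unchanged \cite{LLM}. This shifts $\ell$ by $-\frac23$ on a quark line and by $-1$ on the antiquark line. The Darwin coefficients of $N_c(C_1^2+C_2^2)$ and $2C_1C_2$ become $6+8\ell$ and $-\frac{34}3$, in agreement with \cite{LPR}.

\paragraph{Mixing at dimension seven.}
The term of $\gamma^\beta\cB_\beta$ linear in $z$, evaluated at $z=v$ with $v$ the hadron velocity, is
$\frac1{192}(2r_G^4-8r_E^4+s_{qB}^4-6s_B^4+4s_E^4)$.
This is the combination that multiplies the logarithm for the operator $\tilde R_1^q$ in eq.~(4.4) of \cite{LLM}. We have not compared the finite non-leptonic terms at dimension seven with that reference.

\paragraph{The kernels.}
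Giving one line a squared mass $\rho=-M$ produces the logarithmic parts $2\partial_\xi(M\partial_M-1)G$ and $-\frac12\partial_\xi H_{-1}$. At $\mu^2=\rho$, both contain the terms $-12\rho^2\log\rho+8\rho^3-\rho^4$ of the free-quark rate.

\subsection{Behaviour at high orders}
As an explicit example, consider the trace terms of eq.~\eqref{eq:result} at $k_1+k_2=0$. This selects the operators with no total derivative on the gluon bilinear. Let $y=u-w$, so that $\xi=1+y\nu$. Averaging over the heavy-quark spin, eqs.~\eqref{eq:L2q} and \eqref{eq:L2qb} give
\begin{equation}\label{eq:forward}
\cL_q^{(2)}+\cL_{\bar q}^{(2)}=-\tau_{vv}\int_0^1dy\,W(y)\Big[32\Big(\ell+\frac43-\frac1{2\xi}\Big)+96\Big(\ell+\frac32\Big)\Big],
\end{equation}
where $W=\frac13(1-y)^3+\frac12y(1-y)$ comes from the helicity average of $b+\bar uw$. Its moments are
\begin{equation}
\int_0^1dy\,y^nW=\frac{N^2+N+2}{2(N-1)N(N+1)(N+2)},\qquad N=n+2 .
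\end{equation}
Up to the factor $1/(N-1)$, which comes from the Taylor expansion of the quark bilinear, this is proportional to the one-loop quark--gluon anomalous dimension of spin $N$ \cite{GW}. It checks eq.~\eqref{eq:B2} at every order in $\nu$.

Expanding eq.~\eqref{eq:forward} and restoring $m$, these operators contribute beyond dimension seven
\begin{gather}
\frac{\delta\Gamma}{\Gamma_0}=(C_1^2+C_2^2)\sum_{n=2,4,\dots}\frac{c_n}{m^{n+4}}\Big\langle\bar QQ\;v^\alpha v^\beta\,\Tr\big[F^\mu{}_\alpha(2v\cdot\nabla)^nF_{\mu\beta}\big]\Big\rangle,\nonumber\\
c_n=\frac{8(n-8)(n^2+5n+8)}{n(n+1)(n+2)(n+3)(n+4)} .
\end{gather}
At dimension 9, 11 and 13 the coefficients are $-\frac{22}{15}$, $-\frac{22}{105}$ and $-\frac{37}{945}$. For large $n$ they fall as $8/n^2$.

More generally, the integrands of eqs.~\eqref{eq:L1q}, \eqref{eq:L1qb}, \eqref{eq:L2q} and \eqref{eq:L2qb} are singular only at $\xi=0$. The derivative expansion therefore converges for $|t|<4m^2$ with one field, and for $|\nu|+|s|/4<m^2$ with two. For forward gluons this means an energy below $m/2$. In these sectors the Wilson coefficients grow at most geometrically, so any factorial growth must come from the hadronic matrix elements.

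\section{Conclusions}
We have determined the structure of the two-quark HQE for massless non-leptonic decays to all orders in $1/m$, at leading order in QCD. The pole terms sum to one operator of dimension eight, and everything else vanishes in gluon fields of one duality. Equation~\eqref{eq:result} gives all operators with one field strength and, up to the gluon equation of motion, all operators with two. Apart from operators containing $D^\mu G_{\mu\nu}$, it includes the complete $1/m^5$ term, and beyond it only gluon pairs of opposite helicity contribute at the two-field level.

The operators dropped in $\simeq$ are contained in the exact eqs.~\eqref{eq:master} and \eqref{eq:S}, but we have not reduced them to a basis. Light-quark masses, $\alpha_s$ corrections and duality violation are not addressed. We give no new numerical lifetimes, because the required matrix elements are not known. Determining them, together with the four-quark matrix elements in the same scheme, would allow the convergence of the HQE for charm to be tested directly.

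\begin{thebibliography}{99}
\bibitem{SV} M.~A.~Shifman and M.~B.~Voloshin, Sov. J. Nucl. Phys. \textbf{41} (1985), 120.
\bibitem{Piscopo} M.~L.~Piscopo, arXiv:2302.14590.
\bibitem{Mohamed} A.~Mohamed, arXiv:2610.25311.
\bibitem{LLM} M.~Lang, A.~Lenz and A.~Mohamed, arXiv:2612.17310.
\bibitem{MNRS} F.~Moretti, U.~Nierste, P.~Reeck and M.~Steinhauser, arXiv:2604.24841.
\bibitem{Liu} C.-W.~Liu, arXiv:2611.20747.
\bibitem{MTU} T.~Mannel, S.~Turczyk and N.~Uraltsev, JHEP \textbf{11} (2010), 109.
\bibitem{MMV} T.~Mannel, I.~S.~Milutin and K.~K.~Vos, arXiv:2311.12002.
\bibitem{EFSS} M.~Egner, M.~Fael, K.~Sch\"onwald and M.~Steinhauser, arXiv:2406.19456.
\bibitem{MMP5} T.~Mannel, D.~Moreno and A.~A.~Pivovarov, arXiv:2304.08964; arXiv:2408.06767; arXiv:2503.18775.
\bibitem{LPR} A.~Lenz, M.~L.~Piscopo and A.~V.~Rusov, JHEP \textbf{12} (2020), 199.
\bibitem{MMP6} T.~Mannel, D.~Moreno and A.~A.~Pivovarov, JHEP \textbf{08} (2020), 089.
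\bibitem{BS} B.~Blok and M.~A.~Shifman, Nucl. Phys. B \textbf{399} (1993), 441 and 459.
\bibitem{BB} I.~I.~Balitsky and V.~M.~Braun, Nucl. Phys. B \textbf{311} (1989), 541.
\bibitem{BCCL} L.~S.~Brown, R.~D.~Carlitz, D.~B.~Creamer and C.~Lee, Phys. Rev. D \textbf{17} (1978), 1583.
\bibitem{DS} M.~S.~Dubovikov and A.~V.~Smilga, Nucl. Phys. B \textbf{185} (1981), 109.
\bibitem{CDSU} B.~Chibisov, R.~D.~Dikeman, M.~Shifman and N.~Uraltsev, arXiv:hep-ph/9605465.
\bibitem{BNP} E.~Braaten, S.~Narison and A.~Pich, Nucl. Phys. B \textbf{373} (1992), 581.
\bibitem{MV} T.~Mannel and K.~K.~Vos, arXiv:1802.09409.
\bibitem{FMV} M.~Fael, T.~Mannel and K.~K.~Vos, arXiv:1812.07472; arXiv:1910.05234.
\bibitem{GW} D.~J.~Gross and F.~Wilczek, Phys. Rev. D \textbf{9} (1974), 980; H.~Georgi and H.~D.~Politzer, Phys. Rev. D \textbf{9} (1974), 416.
\end{thebibliography}
\end{document}
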